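\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\Zl}{\Z_{\ell}}
\newcommand{\Qlbar}{\overline{\Q}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem1}[subsection]{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
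\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Perfect pairings]{Perfect pairings on the cohomology of proper smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On each cohomology group of a proper smooth variety over a perfect field, we construct a perfect pairing that is symmetric in even degree, alternating in odd degree, and induced by a motivated cycle. It exists in crystalline cohomology, where it accounts for Suh's symmetry and parity theorem, and on $\Zl$-cohomology for almost all $\ell$; Sun and Zheng had obtained a pairing with $\Ql$-coefficients. In low degrees the cycle is algebraic, which gives a substitute for the hard Lefschetz theorem on all proper smooth varieties of dimension at most four. For arbitrary varieties over finite fields, we prove the symmetry of slopes in each degree and weight separately, for a set of primes $\ell$ of positive density, and show that the existence of pairings in that generality would imply the semisimplicity of Frobenius.
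\end{abstract}

\maketitle

Let $X$ be a projective smooth variety of dimension $n$ with an ample class $\eta$. For $r\le n$, the hard Lefschetz theorem says that
$$
(x,y)\longmapsto \int_X x\cdot y\cdot \eta^{n-r}
$$
is a perfect $(-1)^r$-symmetric pairing on $H^r(X)$. Being given by an algebraic cycle, the pairing exists in every cohomology theory and respects the action of Galois or of Frobenius. Hence the Betti numbers in odd degrees are even, and the Newton polygons in characteristic $p$ are symmetric.

If $X$ is only proper and smooth, there may be no ample class. Suh \cite[Th. 2.2.2]{suh} proved that the two numerical consequences nevertheless hold, by an argument that produces no pairing. Sun and Zheng \cite{sunzheng} then showed that $H^r(X_{\bar k},\Ql)$, and more generally the $\ell$-adic intersection cohomology of a proper variety, is an orthogonal or symplectic Galois representation. Their proof rests on the decomposition theorem for pure perverse sheaves. It does not treat crystalline cohomology or integral coefficients, and it does not relate the pairing to cycles.

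In this article, we first construct the pairing out of cycles, for every proper smooth $X$ (Theorem \ref{thm_main}). It is induced by a motivated cycle in the sense of Andr\'e. It makes $H^r_{\cris}(X/W)_K$ an orthogonal or symplectic $F$-isocrystal, and can be chosen perfect on $H^r(X_{\bar k},\Zl)$ for almost all $\ell$. For $r\le\min(3,n)$ the cycle is algebraic. Algebraicity in all degrees is equivalent to the standard conjecture of Lefschetz type, which we do not prove.

We then turn to arbitrary varieties over finite fields, for which the results of Suh and of Sun and Zheng concern alternating sums over all degrees. One would like a pairing on each weight piece of each cohomology group, and here we fall short. We obtain the symmetry of slopes in each such piece for a set of primes $\ell$ of positive density (Theorem \ref{thm_density}), and prove that the full statement would imply the semisimplicity conjecture (Theorem \ref{thm_semisimple}).

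\section{Theorems of Deligne, of de Jong and of Bondarko}

In this section and the next, $k$ is a perfect field of characteristic $p\ge 0$. A variety is a separated $k$-scheme of finite type. By a \textbf{realization} $H$ we mean either $H^{\ast}(X_{\bar k},\Ql)$ for a prime $\ell\ne p$, or $H^{\ast}_{\cris}(X/W)_K$ when $p>0$, where $K=W(k)[1/p]$. Algebraic correspondences between proper smooth varieties act on $H$ (see \cite{gm} in the crystalline case). A map is \textbf{equivariant} if it commutes with $\Gal(\bar k/k)$, or with the crystalline Frobenius.

Let $R$ be $\Ql$, $\Zl$, $\Fl$ or $K$. An \textbf{$r$-pairing} on a Galois module or an $F$-isocrystal $V$ over $R$ is an equivariant bilinear map $V\times V\to R(-r)$ that is symmetric if $r$ is even and alternating if $r$ is odd. We also view it as a map from $V$ to $V^{\ast}:=V^{\vee}(-r)$, and call it perfect if this map is bijective.

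\begin{theorem1}[Deligne, Katz-Messing, Gabber]
\label{thm_hl}
Let $Y$ be a connected projective smooth variety of dimension $d$, with an ample class $\eta$, and let $0\le j\le d$.
\begin{enumerate}
\item[(i)] In every realization, $\eta^j:H^{d-j}(Y)\to H^{d+j}(Y)(j)$ is bijective.
\item[(ii)] For almost all $\ell$, the group $H^{\ast}(Y_{\bar k},\Zl)$ is torsion-free, and $\eta^j$ is bijective with $\Zl$-coefficients.
\end{enumerate}
\end{theorem1}

Part (i) is \cite[Th. 4.1.1]{weil2} and \cite{katzmessing}, combined with specialization (see \cite{illusie}). The torsion-freeness is proved in \cite{gabber}, and is extended to proper smooth varieties in \cite[Th. 1.4]{suh}. The rest of (ii) is also known. For convenience, we deduce it by Deligne's argument from two theorems of Cadoret, Hui and Tamagawa \cite{cht}: for a proper smooth family over a connected smooth variety over $\bar k$, and for almost all $\ell$, the monodromy acts semisimply on the $\Fl$-cohomology of a fibre, and its invariants there are the reduction of its invariants in $\Zl$-cohomology.

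\begin{proof}[Proof of \textup{(ii)}]
We may assume that $k=\bar k$, that $d\ge 2$, and that a Lefschetz pencil exists in the class $\eta$. Let $Z$ be a smooth member. It suffices to prove bijectivity with $\Fl$-coefficients. For $j\ge 2$, it follows by induction on $d$ from the weak Lefschetz theorem and Poincar\'e duality. For $j=1$, we need the cup product on $H^{d-1}(Z,\Fl)$ to be nondegenerate on the subspace $H^{d-1}(Y,\Fl)$. The monodromy invariants in $H^{d-1}(Z,\Ql)$ are $H^{d-1}(Y,\Ql)$ by \cite[\S 4.3]{weil2}. Comparing dimensions, we see that for almost all $\ell$ the invariants in $H^{d-1}(Z,\Fl)$ are $H^{d-1}(Y,\Fl)$. An invariant perfect pairing on a semisimple representation is perfect on the invariants.
\end{proof}

The next statement results from Chow's lemma and \cite[Th. 5.13]{dejong}; compare the proof of \cite[Th. 3.3.1]{suh}.

\begin{theorem1}[de Jong]
\label{thm_dejong}
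Let $Z$ be an integral proper variety. There exist a connected projective smooth variety $Y$, a finite group $G$ acting on $Y$, and a surjective, generically finite and $G$-invariant morphism $Y\to Z$, such that $Y/G\to Z$ is a universal homeomorphism over a dense open subset of $Z$.
\end{theorem1}

Let $M(Z)$ denote the covariant motive of a variety $Z$ in Voevodsky's triangulated category of motives over $k$ with $\Q$-coefficients. We use the following properties.
\begin{enumerate}
\item[(M1)] If $X$ and $Y$ are connected, proper and smooth, then $\Hom(M(X),M(Y)[i])$ vanishes for $i>0$ and equals $\CH_{\dim X}(X\times Y)_{\Q}$ for $i=0$, compatibly with graphs and composition.
\item[(M2)] If a finite group $G$ acts on a projective variety $Y$, then $M(Y/G)$ is the direct summand $M(Y)^G$ of $M(Y)$.
\item[(M3)] If a proper morphism $f:Z_1\to Z$ is a universal homeomorphism over the complement of a closed subset $Z_2$, there is a distinguished triangle
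$$
M(f^{-1}Z_2)\to M(Z_2)\oplus M(Z_1)\to M(Z)\to M(f^{-1}Z_2)[1].
$$
\end{enumerate}
For (M1), see \cite[Cor. 4.2.6]{voevodsky}, and \cite{kelly} for the removal of resolution of singularities. The other two are instances of $h$-descent \cite[\S\S 3.3, 14.3, 16.1]{cd}.

\begin{theorem1}[Bondarko]
\label{thm_bondarko}
Let $\calT$ be a small idempotent complete triangulated category, and $\calA$ a full additive subcategory that is closed under direct summands and generates $\calT$ as a thick subcategory. Suppose that $\Hom(A,A'[i])=0$ for all $A,A'\in\calA$ and $i>0$. Then:
\begin{enumerate}
\item[(i)] An object $P$ of $\calT$ lies in $\calA$ if $\Hom(A,P[i])=\Hom(P,A[i])=0$ for all $A\in\calA$ and $i>0$.
\item[(ii)] The map $K_0(\calA)\to K_0(\calT)$ is bijective, where the relations in $K_0(\calA)$ come from direct sums.
\end{enumerate}
\end{theorem1}

Indeed, $\calA$ is the heart of a bounded weight structure \cite[Th. 4.3.2, Prop. 5.2.2]{bondarko}, to which one applies \cite[Prop. 1.3.3, Th. 5.3.1]{bondarko}.

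\numberwithin{equation}{subsection}

\section{Pairings for proper smooth varieties}

We show that the motive of a proper smooth variety is a difference of motives that have Lefschetz pairings. An explicit cancellation formula then gives the main theorem. Attaching a virtual Chow motive to a variety is an idea of Gillet and Soul\'e \cite{gs}, and the induction with equivariant alterations follows \cite[\S 3.3]{suh}. What we need in addition is that the subtracted terms have dimension less than that of $X$.

\subsection{Elementary motives}

An \textbf{elementary motive} of dimension $d$ is a motive $M(Y)^G$, where $Y$ is connected, projective and smooth of dimension $d$ and $G$ is a finite group acting on $Y$. Let $\calA_d$ consist of the direct summands of finite sums of elementary motives of dimension $\le d$, and let $\calT_d$ be the thick subcategory that it generates. By (M1), Theorem \ref{thm_bondarko} applies to $\calA_d\subseteq\calT_d$.

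\begin{lemma}
\label{lem_devissage}
If $Z$ is a proper variety of dimension $\le d$, then $M(Z)$ lies in $\calT_d$, and its class in $K_0(\calT_d)$ is a $\Z$-linear combination of elementary motives of dimension $\le d$.
\end{lemma}
\begin{proof}
We use induction on $d$, starting from the empty variety. Applying Theorem \ref{thm_dejong} to the reduced irreducible components of $Z$, we get $f:Z_1=\coprod Y_i/G_i\to Z$. It is a universal homeomorphism over the complement of a nowhere dense closed subset $Z_2$. Both $Z_2$ and $f^{-1}Z_2$ have dimension $<d$, so (M2) and (M3) conclude the proof.
\end{proof}

\begin{proposition}
\label{prop_difference}
Let $X$ be a connected proper smooth variety of dimension $n$. There is an isomorphism
\begin{equation}
\label{eq_difference}
M(X)\oplus M_1\simeq M(Y)^G\oplus M_2,
\end{equation}
where $M(Y)^G$ is elementary of dimension $n$, and $M_1$ and $M_2$ are finite direct sums of elementary motives of dimension $<n$.
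\end{proposition}
\begin{proof}
Take $\pi:Y\to X$ and $G$ as in Theorem \ref{thm_dejong}. Choose a closed subset $Z\ne X$ outside which $Y/G\to X$ is a universal homeomorphism, and let $E$ be its preimage in $Y/G$. The transposed graph of $\pi$, divided by $\deg\pi$, is a section of $M(Y)\to M(X)$. Hence $M(Y/G)\to M(X)$ has a section as well, and we can write
$$
M(Y)^G\simeq M(X)\oplus P.
$$
The triangle (M3) therefore splits, and gives $M(E)\simeq M(Z)\oplus P$. By Lemma \ref{lem_devissage}, $P$ lies in $\calT_{n-1}$, and $[P]=[N_1]-[N_2]$ in $K_0(\calT_{n-1})$ for some sums $N_1,N_2$ of elementary motives of dimension $<n$.

Since $P$ is a summand of $M(Y)$, (M1) and Theorem \ref{thm_bondarko}(i) show that $P$ lies in $\calA_{n-1}$. By Theorem \ref{thm_bondarko}(ii), there is an object $N$ of $\calA_{n-1}$ with
$$
P\oplus N_2\oplus N\simeq N_1\oplus N.
$$
After adding a complement, we may assume that $N$ is a sum of elementary motives of dimension $<n$. Now add $M(X)$ to both sides, and put $M_i=N_i\oplus N$.
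\end{proof}

\subsection{Cancellation}

The following lemma is an explicit form of the two-out-of-three property of Sun and Zheng \cite[Prop. 2.2.1]{sunzheng}. They perturb the pairing in the same way, and finish with the Krull-Schmidt theorem. A formula lets us keep track of cycles and of lattices.

Let $R$ be $\Ql$, $\Zl$ or $K$. Let $A$ and $B$ be Galois modules or $F$-isocrystals, free of finite rank over $R$, and let $\beta$ be the rank of $B$. Suppose we are given perfect $r$-pairings $b$ on $B$ and $c$ on $C=A\oplus B$. Denote by $\tilde b$ the extension of $b$ by zero to $C$, and write
$$
c=\begin{pmatrix}c_{AA}&c_{AB}\\ c_{BA}&c_{BB}\end{pmatrix}:A\oplus B\to A^{\ast}\oplus B^{\ast}.
$$
Put
$$
u=b^{-1}c_{BB}\in\End(B),\qquad \delta(t)=\det(t+u),\qquad \delta'(t)=\det(1+tc^{-1}\tilde b).
$$
The polynomial $\delta$ is monic of degree $\beta$. The polynomial $\delta'$ has constant term $1$, and has degree $\le\beta$ because $c^{-1}\tilde b$ factors through $B$. Writing $\adj$ for the adjugate, define
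\begin{equation}
\label{eq_psi}
\psi_t=\delta(t)\,c_{AA}-c_{AB}\circ\adj(t+u)\circ b^{-1}\circ c_{BA}\ :\ A\to A^{\ast}.
\end{equation}

\begin{lemma}
\label{lem_cancel}
If $t\in\Z$ and $\delta(t)\delta'(t)\in R^{\times}$, then $\psi_t$ is a perfect $r$-pairing on $A$.
\end{lemma}
\begin{proof}
The $r$-pairing $c_t=c+t\tilde b$ is perfect on $C$, since $\delta'(t)$ is a unit. Its restriction to $B$ is $b\circ(t+u)$, which is perfect since $\delta(t)$ is a unit. So $C=B^{\perp}\oplus B$, and $c_t$ is perfect on $B^{\perp}$. The submodule $B^{\perp}$ is the graph of the equivariant map
$$
-(t+u)^{-1}b^{-1}c_{BA}:A\to B.
$$
Under the resulting isomorphism $A\simeq B^{\perp}$, the pairing $c_t$ becomes
$$
c_{AA}-c_{AB}(t+u)^{-1}b^{-1}c_{BA}=\delta(t)^{-1}\psi_t.
$$
Finally, $\delta(t)$ is the determinant of an equivariant endomorphism. In the crystalline case it thus lies in $\Q_p$, and multiplication by it preserves equivariance.
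\end{proof}

\subsection{Main theorem for proper smooth varieties}

Fix a realization $H$. Andr\'e \cite[\S 2]{andre} defines $\Q$-algebras of \textbf{motivated} classes on projective smooth varieties. They contain the algebraic classes, and are stable under pullback and push-forward along projections. The K\"unneth projectors and the inverses of the maps in Theorem \ref{thm_hl}(i) are motivated correspondences. On a proper smooth variety, we call a class motivated if it is the image, under an algebraic correspondence, of a motivated class on a projective smooth variety.

If $X$ has pure dimension $n$, an $r$-pairing on $H^r(X)$ is a map $H^r(X)\to H^{2n-r}(X)(n-r)$. We call it motivated or algebraic if it is induced by such a class on $X\times X$. Thus the algebraic pairings are those of the form $(x,y)\mapsto\int_{\Gamma}x\times y$, with $\Gamma\in\CH_r(X\times X)_{\Q}$.

The \textbf{Lefschetz conjecture in degree $s$} asserts, for a projective smooth $Y$ of dimension $d\ge s$ with an ample class $\eta$, that the inverse of $\eta^{d-s}:H^s(Y)\to H^{2d-s}(Y)(d-s)$ is induced by an algebraic correspondence $\theta_s$. By averaging over Galois conjugates, it is enough to find $\theta_s$ over $\bar k$. The conjecture holds for $s\le 1$; see \cite[2A9]{kleiman} or \cite[Th. 4.4]{scholl}.

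\begin{theorem}
\label{thm_main}
Let $X$ be a connected proper smooth variety of dimension $n$ over a perfect field $k$, and let $r\ge 0$.
\begin{enumerate}
\item[(i)] In every realization, $\ell$-adic or crystalline, $H^r(X)$ has a perfect $r$-pairing that is motivated.
\item[(ii)] For almost all $\ell$, the $\ell$-adic pairing can be chosen to restrict to a perfect $r$-pairing
$$
H^r(X_{\bar k},\Zl)\times H^r(X_{\bar k},\Zl)\to\Zl(-r).
$$
\item[(iii)] If $r\le\min(3,n)$, the pairing in \textup{(i)} can be chosen algebraic. The same holds for any $r\le n$, provided that the Lefschetz conjecture holds for $H$ in degrees $\le r-2$ and in dimensions $<n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix an isomorphism (\ref{eq_difference}). By (M1), both it and its inverse are matrices of algebraic correspondences. Apply to it the covariant functor $M\mapsto H^{2n-r}(M)^{\vee}(-n)$. By Poincar\'e duality, this functor takes $M(X)$ to $A:=H^r(X)$. It takes an elementary motive $M(Y')^{G'}$ of dimension $d=n-j$ to
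\begin{equation}
\label{eq_piece}
H^s(Y')^{G'}(-j),\qquad s=r-2j.
\end{equation}
We obtain an isomorphism
\begin{equation}
\label{eq_ABC}
A\oplus B\simeq C,
\end{equation}
algebraic in both directions, in which $B$ and $C$ are sums of terms (\ref{eq_piece}). All the terms of $B$ have $j\ge 1$.

Choose a $G'$-invariant ample class $\eta$ on each $Y'$. If $s\le d$, give $H^s(Y')(-j)$ the pairing $\int xy\,\eta^{d-s}$. If $s>d$, write $x=\eta^{s-d}x'$ and $y=\eta^{s-d}y'$, and use $\int x'y'\eta^{s-d}$. In either case we get a perfect $r$-pairing, by Theorem \ref{thm_hl}(i). It is $G'$-invariant, hence perfect on (\ref{eq_piece}). Taking sums, we get perfect $r$-pairings $b$ on $B$ and $c$ on $C$. The maps $b$, $b^{-1}$ and $c$ are motivated, being built from Lefschetz isomorphisms, their inverses, and averages over finite groups.

Let $\beta_0$ be the sum of the Betti numbers $b_s(Y')$ over the terms of $B$. It does not depend on $H$, and $\dim B\le\beta_0$. The polynomial $\delta\delta'$ is nonzero of degree $\le 2\beta_0$, so it does not vanish at some $t\in\{0,1,\dots,2\beta_0\}$. By Lemma \ref{lem_cancel}, $\psi_t$ is a perfect $r$-pairing on $H^r(X)$.

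The endomorphism $u$ is motivated. By the Lefschetz trace formula, the numbers $\tr(u^m)$ are motivated classes on the point, because the projector onto $B$ is motivated. By Newton's identities and the Cayley-Hamilton theorem, $\delta(t)$ and $\adj(t+u)$ are polynomials with rational coefficients in these traces and in $u$. So (\ref{eq_psi}) shows that $\psi_t$ is motivated. This proves (i).

For (ii), discard the primes $\ell$ that divide the order of one of the groups $G'$, or a denominator of one of the cycles defining (\ref{eq_difference}) and its inverse. Discard also those for which $H^{\ast}(X_{\bar k},\Zl)$ has torsion, those for which Theorem \ref{thm_hl}(ii) fails for one of the pairs $(Y',\eta)$, and those $\le 2\beta_0$. These are finitely many primes. For any other $\ell$, the isomorphism (\ref{eq_ABC}) and its inverse preserve the $\Zl$-lattices, and $b$ and $c$ are perfect on them. The reduction of $\delta\delta'$ modulo $\ell$ is nonzero, since $\delta$ is monic and $\delta'(0)=1$. Hence $\delta(t)\delta'(t)$ is a unit for some $t\in\{0,1,\dots,2\beta_0\}$, and Lemma \ref{lem_cancel} applies with $R=\Zl$.

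For (iii), it suffices to prove the second assertion. As $r\le n$, every term (\ref{eq_piece}) has $s\le n-2j\le d$, so $c$ is algebraic. Every term of $B$ has $s\le r-2$ and $d<n$, so $b^{-1}$ is algebraic by hypothesis. Hence so is $u$. For these terms, the K\"unneth projectors $\pi_i$ with $i\le s$ are algebraic. This follows by induction on $i$ from Kleiman's formula \cite[\S 2]{kleiman}
$$
\pi_i=\theta_i\circ\Big(1-\sum_{h<i}\pi_{2d-h}\Big)\circ\eta^{d-i}\circ\Big(1-\sum_{h<i}\pi_h\Big),
$$
in which $\pi_{2d-h}$ is the transpose of $\pi_h$. The projector onto $B$ is therefore algebraic. Up to sign, $\tr(u^m)$ is now a sum of intersection numbers of algebraic cycles with diagonals, so it is rational. By (\ref{eq_psi}), $\psi_t$ is algebraic.
\end{proof}

The same finitely many formulas $\psi_0,\dots,\psi_{2\beta_0}$ serve for all realizations. We do not claim that a single value of $t$ works for all of them.

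Part (i) gives the crystalline counterpart of \cite[Cor. 1.2 and 1.4]{sunzheng}.

\begin{corollary}
\label{cor_cris}
Let $X$ be proper and smooth over a perfect field $k$ of characteristic $p>0$, and put $V=H^r_{\cris}(X/W)_K$.
\begin{enumerate}
\item[(i)] The isoclinic parts of $V$ satisfy $V_{[r-s]}\simeq V_{[s]}^{\vee}(-r)$ as $F$-isocrystals over $k$. If $r$ is odd, then $\dim V$ is even and $\det V\simeq K(-r\dim V/2)$.
\item[(ii)] If $k=\Fq$, let $\mu(\alpha,e)$ be the number of Jordan blocks of $\Frob_q$ on $V$ of size $e$ and eigenvalue $\alpha$. Then $\mu(\alpha,e)=\mu(q^r/\alpha,e)$, and $\mu(\pm\sqrt{q^r},e)$ is even when $r+e$ is even.
\end{enumerate}
\end{corollary}
\begin{proof}
An $r$-pairing vanishes on $V_{[s]}\times V_{[s']}$ unless $s+s'=r$, and for odd $r$ its Pfaffian identifies the determinant. For (ii), note that $\Frob_q/\sqrt{q^r}$ is an isometry after extension of scalars. An isometry is conjugate to its inverse. Its Jordan blocks of eigenvalue $\pm1$ and of even (resp. odd) size have even multiplicity if the form is symmetric (resp. alternating); see \cite[\S 3]{milnor}.
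\end{proof}

Taking dimensions and determinants, we recover \cite[Th. 2.2.2, Cor. 2.2.4 and 3.3.5]{suh}. Part (ii) of the theorem extends to families:

\begin{corollary}
Let $f:X\to S$ be proper and smooth, with $S$ connected, normal and noetherian. For almost all $\ell$, the sheaves $R^rf_{\ast}\Zl$ and $R^rf_{\ast}\Fl$ on $S[1/\ell]$ have perfect $r$-pairings.
\end{corollary}
\begin{proof}
Apply the theorem to the components of the generic fibre, over the perfection of the function field of $S$. The Galois group of that field surjects onto $\pi_1(S[1/\ell])$. For $\Fl$-coefficients, use the absence of torsion.
\end{proof}

Part (iii), together with the diagonal when $r=n$, yields a substitute for the hard Lefschetz theorem.

\begin{corollary}
Let $X$ be a connected proper smooth variety of dimension $n\le 4$. For every realization and every $r\le n$, some algebraic correspondence induces an isomorphism $H^r(X)\simeq H^{2n-r}(X)(n-r)$, and the associated pairing is $(-1)^r$-symmetric.
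\end{corollary}

\begin{remark}
If the Lefschetz conjecture holds for $H$ in all degrees, the proof shows that $\psi_t$ is algebraic for all $X$ and all $r$. No positivity is needed for this. Conversely, algebraic perfect pairings in the degrees $r>n$ on a projective smooth variety imply the Lefschetz conjecture for it \cite[Th. 2.9]{kleiman}. So replacing ``motivated'' with ``algebraic'' throughout Theorem \ref{thm_main}(i) is equivalent to that conjecture.
\end{remark}

\section{Generalization and its limits}

Throughout this section, $k=\Fq$ has characteristic $p$, $X$ is an arbitrary variety over $k$, and $\ell\ne p$. We write $H^i_c(X)$ for $H^i_c(X_{\bar k},\Ql)$. Slopes are taken with respect to any $p$-adic valuation $v$ on $\overline{\Q}\subseteq\Qlbar$ with $v(q)=1$.

\subsection{Review}
\label{sec_review}
Let $H^{i,(w)}_{\ell}(X)$ be the weight $w$ part of $H^i_c(X)$. The natural extension of Theorem \ref{thm_main} would be:
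\begin{equation}
\label{eq_expect}
H^{i,(w)}_{\ell}(X)\ \text{has a perfect $w$-pairing, for all $X$, $i$ and $w$.}
\end{equation}
Its consequences for symmetry and parity are known for the virtual representation $\sum_i(-1)^iH^{i,(w)}_{\ell}(X)$, by \cite[Th. 3.2.1 and 3.3.1]{suh} and \cite[Th. 1.9]{sunzheng}. Individual degrees are harder to reach. Even the independence of $\ell$ of $\dim H^i_c(X)$ is an open problem, equivalent to that of homological equivalence \cite{vddb}.

Choose a compactification of $X$, and compatible hypercoverings of it and of its boundary by projective smooth varieties. The resulting spectral sequence (see \cite{vddb}) shows that there is a projective smooth variety $Y_X$, not necessarily equidimensional and independent of $\ell$, such that every $H^{i,(w)}_{\ell}(X)$ is a subquotient of $H^w(Y_X)$.

\subsection{Symmetry in each degree}
The choice of primes below is borrowed from Clozel's work on numerical equivalence for abelian varieties \cite{clozel}.

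\begin{theorem}
\label{thm_density}
For every variety $X$ over $\Fq$, there is a set $\Sigma$ of primes of positive density such that the following hold for all $\ell\in\Sigma$ and all $i$ and $w$.
\begin{enumerate}
\item[(i)] In $H^{i,(w)}_{\ell}(X)$, the slopes $s$ and $w-s$ have the same multiplicity.
\item[(ii)] The part of $H^{i,(w)}_{\ell}(X)$ on which the eigenvalues differ from $\pm\sqrt{q^w}$ has a perfect $w$-pairing, and has even dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
The eigenvalues of Frobenius on $H^{\ast}(Y_X)$ are independent of $\ell$, and generate a finite Galois extension $L$ of $\Q$. Every complex conjugation sends an eigenvalue $\alpha$ of weight $w$ to $q^w/\alpha$. So they all define the same central element $\iota\in\Gal(L/\Q)$. Let $\Sigma$ be the set of primes $\ell\ne p$ that are unramified in $L$ and have Frobenius element $\iota$. It has density $1/[L:\Q]$.

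For $\ell\in\Sigma$, some element of $\Gal(\Qlbar/\Ql)$ induces $\iota$ on $L$. As $\Frob_q$ is an endomorphism of the $\Ql$-vector space $H^{i,(w)}_{\ell}(X)$, its Jordan types at $\alpha$ and at $q^w/\alpha$ coincide. This proves (i). It also shows that the space in (ii) has the form $D\oplus D^{\vee}(-w)$ over $\Qlbar$, and so has even dimension and a perfect $w$-pairing over $\Qlbar$. The $w$-pairings form a vector space defined over $\Ql$, in which perfection is a Zariski open condition. Hence one of them is perfect and defined over $\Ql$.
\end{proof}

For odd $w$, the argument does not determine the parity of the multiplicity of $\pm\sqrt{q^w}$.

\subsection{Semisimplicity}
The eigenvalues left out of Theorem \ref{thm_density}(ii) present a real difficulty.

\begin{theorem}
\label{thm_semisimple}
For given $q$ and $\ell$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Frob_q$ acts semisimply on the $\ell$-adic cohomology of every projective smooth variety over $\Fq$.
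\item[(b)] For every variety $X$ over $\Fq$, every $i$ and every even $w$, the generalized eigenspace of $q^{w/2}$ in $H^i_c(X)$ has a perfect $w$-pairing.
\end{enumerate}
In particular, \textup{(\ref{eq_expect})} implies \textup{(a)}.
\end{theorem}

We first realize certain cokernels as weight pieces.

\begin{lemma}
\label{lem_realize}
Let $Y$ be projective and smooth, and let $\gamma$ be a $\Q$-linear combination of pullbacks by finite endomorphisms of $Y$. There is a variety $X$ such that, for every $w$, the cokernel of $\gamma$ on $H^w(Y)$ is isomorphic to $H^{w+2,(w)}_{\ell}(X)$.
\end{lemma}
\begin{proof}
Clearing denominators and repeating terms, we may assume that $\gamma=\sum_{a=1}^m\epsilon_af_a^{\ast}$ with $\epsilon_a=\pm1$. Let $S$ be the toric surface whose fan has as nonzero cones just the rays through $(1,1),\dots,(1,m)$. It is quasi-projective, and is the union of $T=\Gm^2$ and of $m$ disjoint closed orbits $O_a$.

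Each pair $(T\cup O_a,O_a)$ is isomorphic to $(\Gm\times\mathbb{A}^1,\Gm\times0)$. The boundary map $\partial_a:H^1_c(O_a)\to H^2_c(T)$ is therefore an isomorphism of lines of weight $0$. The group $\mathrm{GL}_2(\Z)$ acts on $H^2_c(T)$ by signs, and inversion acts on $H^1_c(\Gm)$ by $-1$. So we can choose isomorphisms $\varphi_a:O_a\to\Gm$ with $\partial_a\circ\varphi_a^{\ast}=\epsilon_a\partial$, for one fixed isomorphism $\partial:H^1_c(\Gm)\to H^2_c(T)$.

Let $X$ be obtained by pinching $Y\times S$ along the finite morphism
$$
\coprod_a(f_a\times\varphi_a):\coprod_aY\times O_a\to Y\times\Gm.
$$
By \cite[Th. 5.4]{ferrand} and \cite[Tag 0ECH]{stacks}, $X$ is a variety containing $Y\times\Gm$ as a closed subscheme with complement $Y\times T$, and $Y\times S\to X$ is finite. Consider the exact sequence
$$
H^{w+1}_c(Y\times\Gm)\to H^{w+2}_c(Y\times T)\to H^{w+2}_c(X)\to H^{w+2}_c(Y\times\Gm).
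$$
By the K\"unneth formula, the last term has no weight $w$ part. The weight $w$ parts of the first two terms are $H^w(Y)\otimes H^1_c(\Gm)$ and $H^w(Y)\otimes H^2_c(T)$. By functoriality of the boundary map for $Y\times S\to X$, the map between them is, up to sign,
$$
\sum_af_a^{\ast}\otimes(\partial_a\circ\varphi_a^{\ast})=\gamma\otimes\partial.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_semisimple}]
Assume (a). By \S\ref{sec_review}, $\Frob_q$ is a scalar on the space in (b), so any nondegenerate symmetric form is a $w$-pairing. Next, (\ref{eq_expect}) implies (b), because a $w$-pairing makes this space orthogonal to the other generalized eigenspaces.

It remains to show that (b) fails if (a) does. Suppose that $\Frob_q$ is not semisimple on $H^s(Y_0)$, where $Y_0$ is projective and smooth of pure dimension $d$. Put $Y_1=Y_0\times Y_0$. Then $H^{2d}(Y_1)$ contains $\End(H^s(Y_0))(-d)$, on which $q^{-d}\Frob_q$ acts as conjugation by $\Frob_q$. On the commutant of the semisimple part of $\Frob_q$, this is conjugation by the unipotent part. It is nontrivial, since the centre of the commutant consists of semisimple elements.

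Let $V\subseteq H^{2d}(Y_1)$ be the generalized eigenspace of $q^d$ in $H^{\ast}(Y_1)$. We have just seen that the largest Jordan blocks on $V$ have some size $e\ge2$. Let $m$ be their number. Put
$$
Y=Y_1^m,\qquad w=2dm,\qquad U=q^{-dm}\Frob_q,\qquad V_1=\textstyle\bigwedge^mV\subseteq H^w(Y).
$$
Complete the logarithm of $q^{-d}\Frob_q$ on $V$ to an $\mathfrak{sl}_2$-triple. The highest weight of $V$ is $e-1$, with multiplicity $m$. So the highest weight of $V_1$ is $m(e-1)$, with multiplicity one. Thus $U$ has on $V_1$ a unique largest Jordan block, of size $h=m(e-1)+1\ge2$.

Let $V_2=V_1/(U-1)^{h-1}V_1$. Its Jordan blocks are those of $V_1$, except that the block of size $h$ is replaced with one of size $h-1$. One of $h$ and $h-1$ is even and positive, and the numbers of blocks of that size in $V_1$ and in $V_2$ differ by one. By \cite[\S 3]{milnor}, one of $V_1$ and $V_2$ has no perfect $w$-pairing.

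The characteristic polynomial of $\Frob_q$ on $H^{\ast}(Y_1)$ has rational coefficients. Hence $V$ is the image of an idempotent $g(\Frob_q)$ with $g\in\Q[t]$. Let $F_a$ be the Frobenius endomorphism of the $a$-th factor of $Y$. Then $V_1$ is the image of the idempotent
$$
\varpi=\frac1{m!}\sum_{\sigma\in\mathfrak{S}_m}\operatorname{sgn}(\sigma)\,\sigma^{\ast}\circ\prod_{a=1}^mg(F_a^{\ast}),
$$
which commutes with $U$. So $V_1$ and $V_2$ are the cokernels on $H^w(Y)$ of
$$
1-\varpi\qquad\text{and}\qquad 1-\varpi+\varpi(U-1)^{h-1}.
$$
Both operators are $\Q$-linear combinations of pullbacks by finite endomorphisms. By Lemma \ref{lem_realize}, each of $V_1$ and $V_2$ is the weight $w$ part of $H^{w+2}_c$ of some variety. Their only eigenvalue is $q^{w/2}$, so (b) fails.
\end{proof}

\end{document}
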